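# An inequivalent box for nice equivalence relations on ${}^\omega\lambda$

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Suppose that a definable equivalence relation never identifies two sequences which differ in exactly one place. Must it have the maximal number of classes? Shelah [Sh:724] studies this question at uncountable cardinals. His principal positive result, Lemma 3.1, concerns cofinality $\aleph_0$. We prove it without forcing, and with a stronger conclusion.

**0.1 Theorem.** *Assume*

- *(a) $\lambda>\aleph_0$ is strong limit and is the supremum of the increasing sequence of cardinals $\langle\lambda_n:n<\omega\rangle$;*
- *(b) for each infinite $\theta<\lambda$, some $\chi<\lambda$ carries a $\theta$-witness (see 0.3; this holds if $\lambda$ is a limit of measurable cardinals);*
- *(c) $E$ is an equivalence relation on ${}^\omega\lambda$ which is nice (see 0.2);*
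- *(d) sequences differing in exactly one place are not $E$-equivalent.*

*Then there are $Y_n\subseteq\lambda$ with $|Y_n|=\lambda_n$ such that $E$ is equality on $\prod_nY_n$.*

So $E$ has $\prod_n\lambda_n=2^\lambda$ classes, and $\bigcup_m\prod_{n<m}Y_n$ is a copy of the tree $\bigcup_m\prod_{n<m}\lambda_n$ with pairwise inequivalent branches. These are the conclusions in [Sh:724].

For analytic relations on ${}^\omega2$ the question was settled by forcing in [Sh:273], and Pawlikowski [Pa98] gave a forcing-free treatment. For cofinality $\aleph_0$ we know of no proof besides the original one. It introduces two Prikry-type forcings and builds generic filters over chains of elementary submodels. It then shows that the assumptions on $E$ survive the forcing, applies automorphisms, and constructs a tree whose pairs of branches are generic.

Here we show instead that on a suitable box, the truth of $\eta E\nu$ depends only on which of $<,=,>$ holds between $\eta(n)$ and $\nu(n)$ for each $n$. If $\eta(k)<\nu(k)$, raising $\nu(k)$ does not alter this pattern, so (d) rules out $\eta E\nu$. The box comes from two short closure arguments for a Ramsey property. The whole proof is 0.5 and §1.

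Several ingredients are borrowed.

- Witnesses, the use of sequences of pairs, and the idea of moving one entry of a pair are from [Sh:724]. Reading off an equivalence relation from order patterns goes back to Erdős and Rado [ErRa50].
- Claim 1.4 adapts arguments of Prikry [Pr70] and Galvin and Prikry [GaPr73]; see also Louveau [Lo76].
- For normal measures, and single ordinals in place of pairs, our Ramsey property is the one studied by Poveda and Thei [PoTh25]. They also report the related theorem of Dimonte, Motto Ros and Shi on the Baire property of $\lambda$-analytic sets.
- Claim 1.5 is modelled on the classical fact that an induction terminates early outside a meagre set.

The remaining sections are not needed for 0.1. In §2 we cover the alternative to niceness, "enough absoluteness", which Shelah's lemma allows in parentheses. In §3 we note that 0.5 also removes the forcing from his theorem for regular cardinals. The counterexamples of [Sh:724] and its results on Ext are not treated.

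**0.2 Definition.** 1) *Inductive logic* is first order logic with the following additional operation, which may be nested and combined freely with the others. Given $\varphi(\bar x,\bar y,R)$, a model $M$ with universe $\lambda$, and parameters $\bar b$, let
$$R^0=\emptyset,\qquad R^{\xi+1}=R^\xi\cup\{\bar a:(M,R^\xi)\models\varphi(\bar a,\bar b)\},$$
with unions at limits. The new formula says that $\bar x\in\bigcup_{\xi<\lambda^+}R^\xi$. For monotone $\varphi$ this set is the least fixed point.

2) A binary relation $E$ on ${}^\omega\lambda$ or ${}^\lambda2$ is *nice* if
$$\eta E\nu\iff(M,\eta,\nu)\models\psi$$
for some sentence $\psi$ of inductive logic and some model $M$ with universe $\lambda$ and finite vocabulary. All functions, including $\eta$ and $\nu$, are represented by their graphs.

**Notation.** $[Y]^2$ is the set of increasing pairs from $Y$. In a partial order, $p\le q$ means that $q$ is stronger, so "dense" means cofinal.

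**0.3 Definition.** A *$\theta$-witness on $\chi$* is a partial order $\mathbb P$ with a map $s:\mathbb P\to\mathcal P([\chi]^2)$ such that:

- (a) increasing sequences of length $<\theta$ have upper bounds;
- (b) $p\le q$ implies $s(q)\subseteq s(p)$;
- (c) for every $p$ and $B\subseteq[\chi]^2$ there is $q\ge p$ with $s(q)\subseteq B$ or $s(q)\cap B=\emptyset$;
- (d) every $s(p)$ includes $[Y]^2$ for some $Y$ of cardinality $\theta$.

These demands follow from clauses (a), (d), (g), (h) of [Sh:724, 3.2(1)], so 0.1(b) follows from the assumption $(b)^-$ of Shelah's lemma. A witness on $\chi$ is also a witness on any larger cardinal.

If $U$ is a normal ultrafilter on a measurable $\chi$, then every two-colouring of $[\chi]^2$ has a homogeneous set in $U$ (Rowbottom; see [Je03, 10.22]). Hence $(U,\supseteq)$ with $s(Y)=[Y]^2$ is a $\theta$-witness for every $\theta\le\chi$.

**0.4 Definition.** 1) A system $\langle A^\xi_a:\xi<\lambda^+,a<\lambda\rangle$ of subsets of a set $X$ is an *induction* if for each $z\in X$ the sets $\{a:z\in A_a^\xi\}$ are nondecreasing in $\xi$, and remain constant once two consecutive ones are equal. Put $A_a^\infty=\bigcup_\xi A_a^\xi$.

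2) A family $\mathcal A\subseteq\mathcal P(X)$ is *inductively closed* if it is closed under complements and unions of at most $\lambda$ sets, and contains the sets $A_a^\infty$ for every induction consisting of members of $\mathcal A$.

**0.5 Fact.** *Let $\mathcal A\subseteq\mathcal P(X)$ be inductively closed, and let $M_z$ $(z\in X)$ be models with universe $\lambda$ in a common relational vocabulary. If $\{z:M_z\models\varphi(\bar a)\}\in\mathcal A$ for all atomic $\varphi$ and all $\bar a$, then the same holds for all $\varphi$ in inductive logic.*

*Proof.* Use induction on $\varphi$, for all vocabularies and families of models at once. Connectives and quantifiers require only complements and unions of at most $\lambda$ sets.

For the operation in 0.2(1), let $R_z^\xi$ be the stages computed in $M_z$, and put $A_{\bar a}^\xi=\{z:\bar a\in R_z^\xi\}$. These sets are in $\mathcal A$ by induction on $\xi<\lambda^+$: at limits take unions, and at successors apply the hypothesis on the subformula to the models $(M_z,R_z^\xi)$. After enumerating the tuples $\bar a$ by $\lambda$, they form an induction. So $A_{\bar a}^\infty\in\mathcal A$. $\square_{0.5}$

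## §1 Countable cofinality: finding the box

The proof of 0.1 follows Claim 1.5. Clauses (a) and (b) of the theorem allow us to choose the following objects by recursion on $n$.

**1.1 Hypothesis.** $2^{\aleph_0}\le\kappa_0<\kappa_1<\dots<\lambda$ are cardinals with $\kappa_n\ge\lambda_n$, and $(\mathbb P_n,s_n)$ is a $\kappa_n^+$-witness on $\kappa_{n+1}$.

**1.2 Definition.** 1) Let $X_n=[\kappa_{n+1}]^2$ and $X=\prod_nX_n$. Let $\mathbb P=\prod_n\mathbb P_n$, ordered coordinatewise.

2) A *stem* of length $n$ is a member of $\prod_{i<n}X_i$. There are at most $\kappa_n$ of these. For a stem $t$ and $p\in\mathbb P$ let
$$[t,p]=\{z\in X: z\text{ extends }t,\text{ and }z(i)\in s_i(p(i))\text{ for all }i\ge\ell g(t)\}.$$
This set is nonempty, and it shrinks as $p$ increases.

3) For $A\subseteq X$ let
$$D(A,t)=\{p:[t,p]\subseteq A\text{ or }[t,p]\cap A=\emptyset\}.$$
Call $A$ *Ramsey* if $D(A,t)$ is dense for every stem $t$.

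4) A set $U\subseteq\mathbb P$ is *$n$-open* if it is upward closed and membership of $p$ in $U$ depends only on $p\restriction[n,\omega)$. For example, $D(A,t)$ is $\ell g(t)$-open.

5) We say that $p$ *settles* $U$ if either $p\in U$ or no $q\ge p$ is in $U$. For dense $U$ this just means $p\in U$.

**1.3 Fact.** *Suppose that for each $n$ we are given at most $\kappa_n$ sets which are $n$-open. Then every $p\in\mathbb P$ has an extension settling all of them.*

*Proof.* We increase $p$ in $\omega$ rounds. In round $n$, go through the given $n$-open sets and enter each one if possible, changing only coordinates $\ge n$. At limit steps and at the end of the round, take upper bounds on these coordinates, by 0.3(a). Finally take an upper bound of the results of all the rounds. A set once settled stays settled. $\square_{1.3}$

**1.4 Claim.** *1) If $D(A,t)$ is dense for all sufficiently long stems $t$, then $A$ is Ramsey. In particular, a set depending on finitely many coordinates is Ramsey.*

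*2) The Ramsey sets are closed under complements and unions of at most $\lambda$ sets.*

*Proof.* 1) Use downward induction on the length. Let $\ell g(t)=n$, and suppose that $D(A,t^\frown\langle x\rangle)$ is dense for each $x\in X_n$. These are at most $\kappa_{n+1}$ sets, all $(n+1)$-open, so by 1.3 any $p$ has an extension $q$ in all of them. Let
$$B=\{x\in X_n:[t^\frown\langle x\rangle,q]\subseteq A\}.$$
By 0.3(c), increase $q(n)$ alone so that $s_n(q(n))$ is included in $B$ or disjoint from $B$. This does not change the sets $[t^\frown\langle x\rangle,q]$, and $[t,q]$ is their union over $x\in s_n(q(n))$. Hence $q\in D(A,t)$.

2) Complements are immediate. Let $A=\bigcup_{i<\kappa_m}A_i$ with each $A_i$ Ramsey. If $\ell g(t)\ge m$, then $\bigcap_iD(A_i,t)$ is dense by 1.3, and it is included in $D(A,t)$. So $A$ is Ramsey by part (1). A union of $\lambda$ sets is a countable union of such unions, so a second application finishes the proof. $\square_{1.4}$

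**1.5 Claim.** *The family of Ramsey sets is inductively closed.*

*Proof.* Let $\langle A_a^\xi\rangle$ be an induction consisting of Ramsey sets, and fix a stem $t_0$ and $p_0\in\mathbb P$. Call $(t,a)$ *relevant* if $t$ is a stem and $a<\kappa_{\ell g(t)}$. There are $\kappa_n$ relevant pairs with $\ell g(t)=n$. So by 1.3, some $p\ge p_0$ settles, for all relevant $(t,a)$, the $\ell g(t)$-open set
$$U_{t,a}=\{r:[t,r]\subseteq A_a^\zeta\text{ for some }\zeta<\lambda^+\}.$$
As there are only $\lambda$ relevant pairs, there is a single $\xi<\lambda^+$ such that $[t,p]\subseteq A_a^\xi$ whenever $p\in U_{t,a}$. By 1.3 again, choose $q\ge p$ lying in $D(A_a^{\xi+1},t)$ for all relevant $(t,a)$. Then

$(*)$ for every $a<\lambda$, if $z\in[t_0,q]\cap A_a^{\xi+1}$ then $z\in A_a^\xi$.

[Why? Take $n\ge\ell g(t_0)$ with $a<\kappa_n$, and let $t=z\restriction n$. The set $[t,q]$ meets $A_a^{\xi+1}$ at $z$, so it is included in $A_a^{\xi+1}$. Thus $q\in U_{t,a}$. Since $p$ settles this set, $p\in U_{t,a}$. Therefore $z\in[t,p]\subseteq A_a^\xi$.]

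By $(*)$ and 0.4(1), each $A_a^\infty$ agrees with $A_a^\xi$ on $[t_0,q]$. As $A_a^\xi$ is Ramsey, some $r\ge q$ is in $D(A_a^\xi,t_0)$, and hence in $D(A_a^\infty,t_0)$. So $A_a^\infty$ is Ramsey. The other requirements hold by 1.4(2). $\square_{1.5}$

**Proof of 0.1.** For $z\in X$ and $u\in{}^\omega2$ define $z^u\in{}^\omega\lambda$ as follows: $z^u(n)$ is the lower entry of the pair $z(n)$ if $u(n)=0$, and the upper entry if $u(n)=1$. For $u,v\in{}^\omega2$ let
$$A_{u,v}=\{z\in X:z^uEz^v\}.$$
Let $M$ be as in 0.2(2). The truth of an atomic statement in $(M,z^u,z^v)$ depends on at most one coordinate of $z$. So $A_{u,v}$ is Ramsey by 1.4(1), 1.5 and 0.5.

Since $2^{\aleph_0}\le\kappa_0$, Fact 1.3 gives a $p$ belonging to every $D(A_{u,v},\langle\rangle)$. By 0.3(d), choose $Y_n$ of cardinality at least $\lambda_n$, with no last element, such that $[Y_n]^2\subseteq s_n(p(n))$. Then

$\circledast$ each $A_{u,v}$ either includes $\prod_n[Y_n]^2$ or is disjoint from it.

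Suppose that $\eta\ne\nu$ in $\prod_nY_n$ are equivalent. By symmetry we may assume $\eta(k)<\nu(k)$ for some $k$. For each $n$ choose a pair $z(n)\in[Y_n]^2$ having both $\eta(n)$ and $\nu(n)$ among its entries. Then $\eta=z^u$ and $\nu=z^v$ for some $u,v$, so $z\in A_{u,v}$.

Obtain $z'$ from $z$ by replacing the upper entry $\nu(k)$ of $z(k)$ with a larger member of $Y_k$. Then $(z')^u=\eta$, while $\nu'=(z')^v$ differs from $\nu$ exactly at $k$. By $\circledast$ we have $z'\in A_{u,v}$, that is, $\eta E\nu'$. Hence $\nu E\nu'$, contrary to (d).

Finally, shrink each $Y_n$ to cardinality $\lambda_n$. $\square_{0.1}$

**1.6 Remark.** If the witnesses are normal ultrafilters, take $Y_n=p(n)$ and omit the final shrinking. Then $E$ is equality on a product of sets of measure one. Compare [Sh:724, 3.14(2)], which separates only sequences that differ modulo an ultrafilter on $\omega$.

## §2 Countable cofinality: absoluteness in place of niceness

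Shelah's lemma also admits relations with enough absoluteness for his proof to work. That assumption refers to a forcing, so we must now mention one. We keep Hypothesis 1.1.

**2.1 Definition.** Let $\mathbb Q$ consist of the pairs $(t,p)$ with $t$ a stem and $p\in\mathbb P$. Put $(t,p)\le(t',p')$ if

- $t'$ extends $t$;
- $t'(i)\in s_i(p(i))$ for $\ell g(t)\le i<\ell g(t')$;
- $p(i)\le p'(i)$ for $i\ge\ell g(t')$.

Up to notation, this is the part of Shelah's $\mathbb Q_2$ in which the stems consist of increasing pairs.

**2.2 Claim.** *In 0.1, niceness of $E$ can be replaced by the existence of a formula $\varphi(x,y)$ with parameters and a model $N\supseteq\lambda$ such that:*

- *(a) $N$ is the union of an increasing chain of models $N_m\prec(\mathcal H(\Theta),\in)$, $m<\omega$, where $\Theta$ is large, $|N_m|<\lambda$, $N_m\in N_{m+1}$, and $N_0$ contains the parameters and the sequences in 1.1;*
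- *(b) if $G\in\mathbf V$ is $\mathbb Q$-generic over $N$, then in $N[G]$ the formula $\varphi$ defines an equivalence relation satisfying 0.1(d);*
- *(c) for such $G$, if $\eta,\nu\in N[G]$ and $\eta E\nu$, then $N[G]\models\varphi(\eta,\nu)$.*

Clauses (b) and (c) are what [Sh:724, 3.11–3.14] uses about $E$. Both hold if $\varphi$ defines $E$ and is absolute between $\mathbf V$ and the models $N[G]$.

*Proof.* First note:

$(*)$ If $\mathcal I$ is a family of fewer than $\lambda$ dense open subsets of $\mathbb Q$, then densely many $q\in\mathbb P$ have this property: for all $z\in[\langle\rangle,q]$ and $I\in\mathcal I$, some $(z\restriction n,q)$ is in $I$.

[Why? Let $|\mathcal I|\le\kappa_k$. Extend a given condition to a $p$ settling $\{r:(t,r)\in I\}$ for all $I\in\mathcal I$ and all stems $t$ of length $\ge k$. The set $O_I=\{z:(\exists n)\,(z\restriction n,p)\in I\}$ is Ramsey by 1.4. It meets $[t,r]$ whenever $r\ge p$ and $\ell g(t)=k$. Indeed, $(t,r)$ has an extension $(t',r')\in I$, and we may assume $r'\ge r$; then $(t',p)\in I$, so $[t',r']\subseteq O_I\cap[t,r]$. Hence 1.3 gives $q\ge p$ with $[t,q]\subseteq O_I$ for all $I\in\mathcal I$ and all $t$ of length $k$. This $q$ works.]

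By elementarity, choose an increasing sequence of $p_m\in\mathbb P\cap N$ such that $p_m$ is as in $(*)$ for the dense open sets belonging to $N_m$. Let $p^*$ be an upper bound. All stems and all members of ${}^\omega2$ belong to $N$. So for $z\in[\langle\rangle,p^*]$, the conditions $(z\restriction n,p_m)$ generate a filter $G_z$ generic over $N$, with generic sequence $z$.

Let $\dot z$ name the generic sequence. Let $B_{u,v}$ be the set of $z\in X$ such that some $(z\restriction n,p_m)$ forces $\varphi(\dot z^u,\dot z^v)$ over $N$. It is Ramsey by 1.4. For $z\in[\langle\rangle,p^*]$ the forcing theorem gives
$$z\in B_{u,v}\iff N[G_z]\models\varphi(z^u,z^v).$$

Repeat the proof of 0.1 with $B_{u,v}$ in place of $A_{u,v}$ and with $p\ge p^*$. Given equivalent $\eta\ne\nu$, take $z,z',u,v,\nu'$ as there. By (c) we have $z\in B_{u,v}$, hence $z'\in B_{u,v}$. Replacing the stem $z\restriction(k+1)$ by $z'\restriction(k+1)$ is an isomorphism in $N$ between the corresponding parts of $\mathbb Q$, so $N[G_z]=N[G_{z'}]$. This model satisfies both $\varphi(\eta,\nu)$ and $\varphi(\eta,\nu')$, contradicting (b). $\square_{2.2}$

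## §3 Regular cardinals

The principle $(D\ell)_\lambda$ says that $\lambda$ is regular and uncountable, and that there are families $\mathcal P_\alpha\subseteq\mathcal P(\alpha)$ of size $<\lambda$ such that each $Z\subseteq\lambda$ has $Z\cap\alpha\in\mathcal P_\alpha$ for stationarily many $\alpha<\lambda$. It implies $\lambda=\lambda^{<\lambda}$. By [Sh:460] it holds whenever $\lambda=\lambda^{<\lambda}\ge\beth_\omega$.

Give ${}^\lambda2\times{}^\lambda2$ the topology whose basic sets are determined by pairs of proper initial segments. *Meagre* means a union of $\lambda$ nowhere dense sets. For regular $\lambda$, the usual arguments show that no nonempty open set is meagre, and that the sets with the Baire property are closed under complements and unions of $\lambda$ sets.

The next claim includes [Sh:724, 1.1]. For $\lambda=\aleph_0$ it covers Borel combinations of analytic relations, since these have the Baire property. Stage B is the standard category argument. Stage C is Mycielski's construction [My64], as extended in [Sh:724, 1.2]; see also [CaSc26].

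**3.1 Claim.** *Assume*

- *(a) $\lambda=\aleph_0$ or $(D\ell)_\lambda$ holds;*
- *(b) $E$ is an equivalence relation on ${}^\lambda2$ under which sequences differing in exactly one place are inequivalent;*
- *(c) $E$ is nice, or has the Baire property.*

*Then some perfect subset of ${}^\lambda2$ consists of pairwise inequivalent sequences.*

*Proof.* **Stage A: nice relations have the Baire property.** Atomic statements define clopen sets. So by 0.5 it suffices to consider an induction $\langle A_a^\xi\rangle$ of sets with the Baire property. There are $\lambda$ basic sets, so we can choose $\xi<\lambda^+$ such that, for every $a$ and basic $U$, if some $A_a^\zeta$ is comeagre in $U$ then so is $A_a^\xi$. Then $A_a^{\xi+1}\setminus A_a^\xi$ is comeagre in no basic set, hence is meagre. Outside the union of these $\lambda$ meagre sets, every $A_a^\infty$ agrees with $A_a^\xi$.

**Stage B: $E$ is meagre.** Otherwise $E$ is comeagre in a basic set $U$. Changing the second sequence at one fixed, sufficiently late place is a homeomorphism $(\eta,\nu)\mapsto(\eta,\nu')$ of $U$. So some $(\eta,\nu)$ and its image both lie in $E$. Then $\nu E\nu'$, contradicting (b).

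**Stage C: the perfect set.** Choose decreasing dense open sets $O_\alpha$ $(\alpha<\lambda)$ whose intersection misses $E$. There are $T_\alpha\subseteq{}^\alpha2$ of size $<\lambda$ such that any $\eta,\nu\in{}^\lambda2$ satisfy $\eta\restriction\alpha,\nu\restriction\alpha\in T_\alpha$ for unboundedly many $\alpha$. For $\lambda=\aleph_0$ take $T_\alpha={}^\alpha2$. Otherwise, for limit $\alpha$, take the even and odd subsequences of the characteristic functions of the members of $\mathcal P_\alpha$, and let the other $T_\alpha$ be empty.

Define $\rho_t\in{}^{\lambda>}2$ for $t\in{}^\alpha2$ by recursion on $\alpha$. Start from $\rho_{t\restriction\beta}{}^\frown\langle t(\beta)\rangle$ if $\alpha=\beta+1$, and from $\bigcup_{\beta<\alpha}\rho_{t\restriction\beta}$ otherwise. Then go through the ordered pairs of distinct $t,t'\in T_\alpha$, lengthening $\rho_t$ and $\rho_{t'}$ so that their basic set lies in $O_\alpha$, and taking unions at limit steps. There are fewer than $\lambda$ steps, so all lengths stay below $\lambda$.

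The sequences $\rho_\eta=\bigcup_\alpha\rho_{\eta\restriction\alpha}$, for $\eta\in{}^\lambda2$, form a perfect set. If $\eta\ne\nu$, then $(\rho_\eta,\rho_\nu)\in O_\alpha$ for unboundedly many $\alpha$, hence for all $\alpha$. So this pair is not in $E$. $\square_{3.1}$

**3.2 Remark.** In the variants [Sh:724, 1.1A and 0.1(3)], $E$ is $\Pi^1_1$ (or $\Pi^1_2$ when $\lambda=\aleph_0$), and clause (b) is assumed to hold after adding a Cohen subset of $\lambda$. For these we claim no simplification. Shelah's argument gives that $E$ is meagre, as follows. The map in Stage B shows that a Cohen generic pair is forced to be inequivalent. The pairs generic over an elementary submodel $N$ of size $\lambda$, closed under shorter sequences, form a comeagre set, and inequivalence passes from $N[\eta,\nu]$ up to $\mathbf V$. Stage C then applies.
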